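\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\lcost}{left}
\DeclareMathOperator{\rcost}{right}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Thurston ball of 2-bridge links via Seifert's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Thurston norm measures the complexity of the surfaces in each homology class of a $3$-manifold. Cigna proved that, for the exterior of a two-component $2$-bridge link, the vertices of its unit ball lie on the axes and on the bisectors. His proof rests on Floyd and Hatcher's classification of incompressible surfaces.

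\noindent We give a short proof that takes place in a link diagram. Weighted versions of Seifert's algorithm and of Crowell's spanning trees compute the norm of any connected alternating link from the level curves of a height function on the faces of the diagram. For a $2$-bridge link this function takes at most six values, and the theorem follows by listing them in order.
\end{abstract}

\section{Introduction}

Let $L=\ell_1\cup\dots\cup\ell_m$ be an oriented link in $S^3$, with exterior $M$. The Thurston norm \cite{thurston} is a seminorm $x$ on $H_2(M,\partial M;\R)=\R\ell_1\oplus\dots\oplus\R\ell_m$ which extends the notion of genus from knots to links. Its unit ball is a polyhedron. Already for $m=2$ the number of faces can be arbitrarily large, but for $2$-bridge links it is at most eight. Both facts are proved by Cigna in \cite{cigna}, where the suggestion of the second is credited to Yazdi. The purpose of this note is to give a simpler proof of the second, in its precise form.

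\bigskip

\noindent\textbf{Theorem \ref{thm: ball}} (Cigna)\textbf{.}
\textit{For an oriented $2$-bridge link $L=\ell_1\cup\ell_2$, the norm $x$ is linear on each of the eight cones cut out by the axes and the bisectors. Thus its unit ball is the convex hull of}
\[
\pm\frac{\ell_1}{x(\ell_1)},\qquad \pm\frac{\ell_2}{x(\ell_2)},\qquad
\pm\frac{\ell_1+\ell_2}{x(\ell_1+\ell_2)},\qquad \pm\frac{\ell_1-\ell_2}{x(\ell_1-\ell_2)}.
\]

\medskip

The proof in \cite{cigna} puts a norm-minimizing surface in the normal form of Floyd and Hatcher \cite{fh} and follows its sections through a family of deformed Farey tessellations. A variant without the tessellations is indicated there, but it starts from the same normal form. Cigna also considers combining the Alexander polynomials of $2$-bridge links \cite{hoste} with the theorem of Ozsv\'ath and Szab\'o \cite{os}, proved by link Floer homology, that the Thurston and Alexander norms of an alternating link agree. He points to the arithmetic in those polynomials as the obstacle.

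\bigskip

We use neither \cite{fh} nor \cite{os}, and the fraction describing the link plays no role. Take a class $\alpha=\sum a_i\ell_i$ with positive integer coefficients, and replace each $\ell_i$ in a diagram by $a_i$ parallel copies. Let $s(\alpha)$ be the number of Seifert circles of the result. Let $w(\alpha)$ count the crossings of the original diagram, with weight $a_i$ when $\ell_i$ is the overstrand.

\bigskip

\noindent\textbf{Proposition \ref{prop: formula}.}
\textit{If the diagram is connected and alternating and $m\ge2$, then $x(\alpha)=w(\alpha)-s(\alpha)$.}

\bigskip

The function $w$ is linear. The circles counted by $s$ are the level curves of a height function on the faces, so $s$ is linear as long as the order of the heights does not change. In the standard diagram of a $2$-bridge link, the heights for $a\ell_1+b\ell_2$ with $0<a<b$ are among
\[
-b<a-b<0<a<b<a+b.
\]
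This proves Theorem \ref{thm: ball} on one cone, and the other seven follow by symmetry. Apart from textbook facts, the only result quoted in the proof is McMullen's general inequality between the Alexander and Thurston norms \cite{mcmullen}.

\bigskip

When all the $a_i$ equal $1$, Proposition \ref{prop: formula} is the theorem of Crowell \cite{crowell} and Murasugi \cite{murasugi} on the genus of alternating links; see \cite{banks,kindred} for later treatments. We do not assume that theorem, but our plan is Crowell's: expand the Alexander polynomial over rooted trees and exhibit two extreme trees. The height function is a weighted form of Alexander's numbering of the faces \cite{alexander}. Seifert's algorithm for sublinks, that is, for weights $0$ and $1$, was studied alongside McMullen's inequality by Dasbach and Mangum \cite{dm}. What we add is the choice of the extreme trees for arbitrary weights (Lemma \ref{lemma: greedy}), the resulting formula, and the observation about the six heights. The proof also recovers the equality of norms in \cite{os}.

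\bigskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: preliminaries} fixes notation and states the facts we quote. In Section \ref{sec: ball} we bound the norm from above with a surface and from below with two trees, and then deduce Theorem~\ref{thm: ball}.

\section{Preliminaries}\label{sec: preliminaries}

Throughout, $L=\ell_1\cup\dots\cup\ell_m$ is an oriented link with $m\ge2$, and $M$ is the complement of the interior of a tubular neighborhood $N(L)$. We write $|X|$ for the number of components of $X$.

\subsection{Thurston norm}

A properly embedded oriented surface $S\subset M$ represents the class $\sum a_i\ell_i$, where $a_i$ is its algebraic intersection number with a meridian of $\ell_i$. Let $\chi_-(S)$ be minus the Euler characteristic of what is left of $S$ after its sphere and disc components are discarded. On an integral class, $x$ is the least value of $\chi_-$ on a representative. This function extends to a seminorm on $H_2(M,\partial M;\R)$ \cite{thurston}. If $\beta\neq0$ and $x(\beta)=0$, we read $\beta/x(\beta)$ as the point at infinity in the direction of $\beta$, as in \cite{cigna}.

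\subsection{Alexander norm}

Let $\Delta\in\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$ be the Alexander polynomial of $L$, and let $\doteq$ denote equality up to multiplication by $\pm$ a monomial. The polynomial vanishes if $L$ is split. It can be computed from a connected alternating diagram as follows.

\begin{fact}[{\cite{torres}, \cite[Chapter 9]{bz}}]\label{fact: minor}
Form the square matrix of abelianized Fox derivatives of the Wirtinger presentation. Deleting any row, and the column of an arc of $\ell_i$, leaves a matrix with determinant $\doteq(1-t_i)\Delta$.
\end{fact}

Given $\alpha=\sum a_i\ell_i$, assign degree $a_i$ to $t_i$. For a Laurent polynomial $P\ne0$, let $\spn_\alpha P$ be the difference between the largest and the smallest degree of its monomials. The parts of top degree multiply, as do those of bottom degree, so $\spn_\alpha(PQ)=\spn_\alpha P+\spn_\alpha Q$. The number $\spn_\alpha\Delta$ is the \emph{Alexander norm} of $\alpha$. Since $b_1(M)\ge2$, McMullen's inequality takes the following form.

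\begin{theorem}[{\cite[Theorem 1.1]{mcmullen}}]\label{thm: mcmullen}
If $\Delta\neq0$, then $\spn_\alpha\Delta\le x(\alpha)$ for every integral class $\alpha$.
\end{theorem}

\subsection{$2$-bridge links}\label{subsec: links}

We need two classical properties of a two-component $2$-bridge link $L_{p/q}$; see \cite{schubert} and \cite[Chapter 12]{bz}.

First, up to mirror image, it is the plat closure of a $4$-braid
\[
\sigma_2^{c_1}\sigma_1^{-c_2}\sigma_2^{c_3}\cdots\sigma_2^{c_{2j+1}},\qquad c_1,\dots,c_{2j+1}>0.
\]
We draw the braid vertically and call this the \emph{standard diagram}. It is connected and alternating, each component has one maximum and one minimum, and the fourth strand of the braid meets no crossing.

Second, some homeomorphism of $S^3$ exchanges the two components. To see this, view $S^3$ as the suspension of the sphere $\R^2/(z\sim\pm z+2\Z^2)$. The link consists of four vertical segments through the images of $\Z^2$, joined by two arcs of slope $1/0$ at the top and by two arcs of slope $p/q$ at the bottom. Translation by $(1,0)$ preserves this figure and exchanges the two top arcs.

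\section{The Thurston ball of $2$-bridge links}\label{sec: ball}

Fix a connected diagram $D\subset S^2=\R^2\cup\{\infty\}$ of $L$, regarded as a $4$-valent graph whose vertices are the crossings. Fix also a class $\alpha=\sum a_i\ell_i$ with positive integer coefficients, and call $a_i$ the \emph{weight} of $\ell_i$. At a crossing $v$, let $o_v$ and $u_v$ be the weights of the overstrand and of the understrand.

\subsection{Heights and level curves}

The \emph{height} of a face $F$ of $D$ is
\[
h(F)=\sum_i a_i\wind(\ell_i,F),
\]
where $\wind(\ell_i,F)$ is the winding number of the projection of $\ell_i$ around $F$. It increases by $a_i$ as we cross $\ell_i$ from its right to its left. In cyclic order, the four corners at a crossing $v$ therefore have heights
\begin{equation}\label{eq: corners}
k,\qquad k+o_v,\qquad k+o_v+u_v,\qquad k+u_v
\end{equation}
for some integer $k$; see Figure \ref{fig: crossing}.

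For $y\in\Z+\frac12$, let $U_y$ be the union of the closed faces higher than $y$, and $V_y$ the union of those lower than $y$. By (\ref{eq: corners}), the corners higher than $y$ at any crossing are consecutive. So $U_y$ and $V_y$ are subsurfaces of $S^2$, and their common boundary $C_y$ is a disjoint union of circles. We set
\[
s(\alpha)=\sum_{y}|C_y|,\qquad\qquad w(\alpha)=\sum_v o_v .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[very thick,->] (0,-1.2)--(0,1.2);
\draw[very thick] (2.2,0)--(0.15,0);
\draw[very thick,->] (-0.15,0)--(-2.3,0);
\node at (1.1,0.6) {$k$};
\node at (-1.2,0.6) {$k+o_v$};
\node at (-1.2,-0.6) {$k+o_v+u_v$};
\node at (1.1,-0.6) {$k+u_v$};
\begin{scope}[xshift=6.3cm]
\draw[thick,->] (0,1.2)--(0,0.12);
\draw[thick,->] (0,-1.2)--(0,-0.12);
\draw[thick,->] (0,0)--(-1.5,0) node[left]{$\lambda(v)$};
\draw[thick,->] (0,0)--(1.5,0) node[right]{$\rho(v)$};
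\fill (0,0) circle (2pt);
\node at (0.3,0.3) {$v$};
\end{scope}
\end{tikzpicture}
\caption{Left: the heights at a crossing $v$. Right: the same crossing with its edges directed as in Section \ref{subsec: alternating}.}\label{fig: crossing}
\end{figure}

This $s(\alpha)$ is the number of Seifert circles described in the introduction. Indeed, replace the projection of each $\ell_i$ by $a_i$ parallel copies and smooth all crossings according to the orientation. Label each resulting circle by the half-integer between the total winding numbers on its two sides. No circle stays near a single crossing of $D$, since all arcs there advance in a common direction. The circles labeled $y$ run once along each edge of $C_y$ and along no other edge, so they form a copy of $C_y$.

\subsection{A surface for each positive class}

\begin{lemma}\label{lemma: surface}
If $L$ is not split, then $x(\alpha)\le w(\alpha)-s(\alpha)$.
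\end{lemma}

\begin{proof}
Place $L$ above the plane of the diagram. The vertical segments from $\ell_i$ down to the plane sweep out an immersed annulus, oriented by $\ell_i$. Take $a_i$ close parallel copies of it, for each $i$, and remove their parts inside $N(L)$. At a crossing $v$, the tube around the understrand makes one hole in each of the $o_v$ sheets hanging from the overstrand. The sheets thus have total Euler characteristic $-w(\alpha)$.

They intersect only below the crossings, in vertical arcs running from the tube around the understrand to the plane. Cut the sheets along these arcs and reglue them according to the orientation, so that they become embedded. This preserves the Euler characteristic, and on the plane it performs the smoothing described above. Cap the resulting $s(\alpha)$ circles with disjoint discs below the plane. We obtain a properly embedded oriented surface $S$ representing $\alpha$, with $-\chi(S)=w(\alpha)-s(\alpha)$.

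It remains to exclude spheres and discs. Every piece of the cut sheets meets $\partial M$, so $S$ has no closed component. On $\partial N(\ell_i)$, the curves of $\partial S$ arise by smoothing $a_i>0$ coherently oriented longitudes with some meridians. Each of them winds a positive number of times along $\ell_i$, and so is essential. A disc component would therefore compress $\partial N(\ell_i)$ to a sphere splitting $L$.
\end{proof}

\subsection{The alternating case}\label{subsec: alternating}

Now suppose that $D$ is alternating. Then each edge is an understrand at one end and an overstrand at the other, and we direct it from the former end to the latter. Two edges leave each crossing $v$. We call them its \emph{left} and \emph{right} edges, as seen along the overstrand with the orientation of $L$, and denote their endpoints by $\lambda(v)$ and $\rho(v)$. Every corner lies between an incoming and an outgoing edge. Since $D$ is connected, it follows that \emph{the boundary of every face is a directed closed walk.}

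\begin{definition}
Fix a crossing $r$, the root. A \emph{tree} $T$ is a choice of the left or the right edge at each crossing $v\ne r$, such that the chosen edges contain no directed cycle. We write $\lcost(T)$ for the sum of the $o_v$ over the crossings where $T$ goes left, and define $\rcost(T)$ likewise.
\end{definition}

Let $\tau_v,\tau'_v\in\{t_1,\dots,t_m\}$ be the variables of the overstrand and of the understrand at $v$. They have degrees $o_v$ and $u_v$. The next lemma is Crowell's expansion \cite{crowell} in several variables. The last step of its proof is the matrix-tree theorem \cite{tutte}.

\begin{lemma}\label{lemma: trees}
We have
\[
(1-\tau'_r)\,\Delta\;\doteq\;\sum_{T}\ \prod_{v:\ T\text{ goes left at }v}(-\tau_v),
\]
where $T$ ranges over the trees, and no cancellation occurs in the sum.
\end{lemma}

\begin{proof}
Each Wirtinger arc passes over exactly one crossing $v$; call its generator $g_v$. Whatever the sign of the crossing, the relator at $v$ is $g_vg_{\lambda(v)}g_v^{-1}g_{\rho(v)}^{-1}$. In terms of the standard basis vectors $e_v$, its row of Fox derivatives is
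\[
(1-\tau'_v)\,e_v+\tau_v\,e_{\lambda(v)}-e_{\rho(v)}.
\]
For every $v$, multiply column $v$ by $1-\tau_v$ and divide row $v$ by $1-\tau'_v$. Since $\tau_{\lambda(v)}=\tau_{\rho(v)}=\tau'_v$, row $v$ becomes
\[
(e_v-e_{\rho(v)})-\tau_v\,(e_v-e_{\lambda(v)}).
\]
Let $B$ be the new matrix with row and column $r$ deleted. Each component of $L$ passes over as often as under, so $\prod_v(1-\tau_v)=\prod_v(1-\tau'_v)$. By Fact~\ref{fact: minor},
\[
\det B\;\doteq\;(1-\tau_r)\,\Delta\prod_{v\ne r}\frac{1-\tau_v}{1-\tau'_v}\;=\;(1-\tau'_r)\,\Delta .
\]

Expand $\det B$ by linearity in the rows. Each choice of an edge $v\to f(v)$ at every $v\ne r$ contributes $\prod_{v\text{ left}}(-\tau_v)$ times the determinant with rows $e_v-e_{f(v)}$, where now $e_r=0$. If the chosen edges contain a directed cycle, the corresponding rows add up to zero. Otherwise they lead every crossing to $r$, and ordering the crossings by their distance to $r$ along these edges makes the matrix unitriangular. This proves the formula. No terms cancel, because the sign of a term is determined by its monomial.
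\end{proof}

Call a pair $(y,K)$ an \emph{upper piece} if $K$ is a component of $U_y$, and a \emph{lower piece} if $K$ is a component of $V_y$. Let $p_+$ and $p_-$ be the numbers of upper and lower pieces with $r\notin K$. For each $y$, the circles $C_y$ cut the sphere into $|C_y|+1$ pieces. Two of them contain $r$ if $r\in C_y$, and one does otherwise. By (\ref{eq: corners}), we have $r\in C_y$ for exactly $o_r+u_r$ values of $y$. Hence
\begin{equation}\label{eq: pieces}
p_++p_-=s(\alpha)-o_r-u_r .
\end{equation}

We find the extreme trees by growing them greedily, in the manner of Prim's algorithm \cite{prim}. Paying for edges with nested sets of vertices is a device from the theory of optimum branchings \cite{edmonds}.

\begin{lemma}\label{lemma: greedy}
There are trees $T_+$ and $T_-$ with $\rcost(T_+)\le p_+$ and $\lcost(T_-)\le p_-$.
\end{lemma}

\begin{proof}
We enlarge a set $W$ of crossings, starting from $W=\{r\}$. Call a face \emph{mixed} if it has crossings both in and out of $W$. Since $D$ is connected, mixed faces exist until $W$ contains every crossing. Let $F$ be a highest one. Its boundary is a directed closed walk, so it contains an edge from some $v\notin W$ into $W$. Choose this edge at $v$, add $v$ to $W$, and repeat. Every chosen edge points to an earlier crossing, so the result is a tree $T_+$.

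Consider a step at which the chosen edge is the right edge of $v$. Then $F$ has a corner at $v$ on the right of the overstrand, and the adjacent corner across the overstrand has height $h(F)+o_v$. So, for each of the $o_v$ half-integers $y$ with
\[
h(F)<y<h(F)+o_v,
\]
the crossing $v$ lies in a component $K$ of $U_y$. The faces of $K$ are higher than $F$, so none of them is mixed. They are connected to one another through shared crossings, and $v\notin W$. Hence $K$ is disjoint from $W$ before this step, and meets $W$ after it.

We have found $o_v$ upper pieces that miss $r$ and that $W$ reaches for the first time at this step. Different steps give different pieces, so $\rcost(T_+)\le p_+$.

For $T_-$, always take a lowest mixed face. The same argument applies with left edges, the levels $h(F)-o_v<y<h(F)$, and the components of $V_y$.
\end{proof}

\begin{proposition}\label{prop: formula}
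If $D$ is connected and alternating, then
\[
x(\alpha)=\spn_\alpha\Delta=w(\alpha)-s(\alpha).
\]
\end{proposition}

\begin{proof}
The sum in Lemma \ref{lemma: trees} contains monomials of degrees $\lcost(T_+)$ and $\lcost(T_-)$. In particular $\Delta\ne0$, so $L$ is not split. Every tree satisfies $\lcost(T)+\rcost(T)=w(\alpha)-o_r$. By Lemma \ref{lemma: greedy} and (\ref{eq: pieces}),
\begin{align*}
u_r+\spn_\alpha\Delta&\ \ge\ \lcost(T_+)-\lcost(T_-)\\
&\ \ge\ w(\alpha)-o_r-p_+-p_-\ =\ w(\alpha)-s(\alpha)+u_r .
\end{align*}
Together with Theorem \ref{thm: mcmullen} and Lemma \ref{lemma: surface}, this gives
\[
w(\alpha)-s(\alpha)\le\spn_\alpha\Delta\le x(\alpha)\le w(\alpha)-s(\alpha).\qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Cigna \cite{cigna}]\label{thm: ball}
For an oriented $2$-bridge link $L=\ell_1\cup\ell_2$, the norm $x$ is linear on each of the eight cones cut out by the axes and the bisectors. Thus its unit ball is the convex hull of
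\[
\pm\frac{\ell_1}{x(\ell_1)},\qquad \pm\frac{\ell_2}{x(\ell_2)},\qquad
\pm\frac{\ell_1+\ell_2}{x(\ell_1+\ell_2)},\qquad \pm\frac{\ell_1-\ell_2}{x(\ell_1-\ell_2)}.
\]
\end{theorem}

\begin{proof}
The statement is unaffected by mirroring $L$ and by relabeling or reorienting its components. Take the standard diagram. Each component consists of one ascending and one descending arc, so its winding numbers lie in $\{-1,0,1\}$. Let $\ell_1$ be the component containing the fourth strand. It does not cross itself, so if we orient it counterclockwise its winding numbers lie in $\{0,1\}$. Give $\ell_2$ either orientation.

Let $\alpha=a\ell_1+b\ell_2$ with integers $0<a<b$. The height of every face is one of
\[
-b\;<\;a-b\;<\;0\;<\;a\;<\;b\;<\;a+b .
\]
If $y$ lies in the $j$-th of the five gaps in this list, then whether a face is higher than $y$ depends only on $j$ and on the two winding numbers of the face. So $n_j=|C_y|$ is independent of $a$, $b$ and $y$. For all other $y$ the set $C_y$ is empty. Counting the half-integers in each gap, we get
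\[
s(\alpha)=(n_1+n_3+n_5)\,a+(n_2+n_4)\,(b-a).
\]
This is linear in $(a,b)$, and so is $w(\alpha)$. By Proposition \ref{prop: formula}, homogeneity and continuity, $x$ is linear on the cone $0\le a\le b$.

The orientation of $\ell_2$ was arbitrary and $x(-\alpha)=x(\alpha)$, so $x$ is linear on each of the four cones that make up $|a|\le|b|$. A homeomorphism exchanging the components preserves $x$ and sends $\ell_1$ to $\pm\ell_2$ and $\ell_2$ to $\pm\ell_1$. As in \cite{cigna}, this accounts for the remaining four cones.

Finally, let $\beta$ and $\gamma$ be consecutive among the eight classes $\pm\ell_1$, $\pm\ell_2$, $\pm\ell_1\pm\ell_2$. The unit ball meets the cone they span in
\[
\{\mu\beta+\nu\gamma\ :\ \mu,\nu\ge0,\ \ \mu\,x(\beta)+\nu\,x(\gamma)\le1\}.
\]
This is the triangle with vertices $0$, $\beta/x(\beta)$ and $\gamma/x(\gamma)$, the last two possibly at infinity. The ball is convex and is the union of these eight triangles, so it is the stated convex hull.
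\end{proof}

\begin{remark}
The proof also gives the values of the norm. In the standard diagram, suppose that the components cross each other $2n$ times, that $\ell_2$ crosses itself $d$ times, and that there are $s_0$ ordinary Seifert circles. Then $w(\alpha)=na+(n+d)b$ and $n_1+n_3+n_5=s_0$, while $n_2+n_4=d+1$ counts the lobes of $\ell_2$. Therefore
\[
x(a\ell_1+b\ell_2)=(2n+d-s_0)\,a+(n-1)(b-a)\qquad\text{for }0\le a\le b .
\]
The Whitehead link has $n=2$, $d=1$ and $s_0=3$. The formula gives $a+b$, in agreement with Thurston's computation \cite{thurston}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alexander} J. W. Alexander, \emph{Topological invariants of knots and links}, Trans. Amer. Math. Soc. 30 (1928), 275--306.

\bibitem{banks} J. E. Banks, \emph{Homogeneous links, Seifert surfaces, digraphs and the reduced Alexander polynomial}, arXiv:1101.1412.

\bibitem{bz} G. Burde and H. Zieschang, \emph{Knots}, second edition, de Gruyter Studies in Mathematics 5, Walter de Gruyter, Berlin, 2003.

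\bibitem{cigna} A. V. Cigna, \emph{The Thurston norm of 2-bridge link complements}, arXiv:2407.11759.

\bibitem{crowell} R. H. Crowell, \emph{Genus of alternating link types}, Ann. of Math. (2) 69 (1959), 258--275.

\bibitem{dm} O. T. Dasbach and B. S. Mangum, \emph{On McMullen's and other inequalities for the Thurston norm of link complements}, Algebr. Geom. Topol. 1 (2001), 321--347.

\bibitem{edmonds} J. Edmonds, \emph{Optimum branchings}, J. Res. Nat. Bur. Standards 71B (1967), 233--240.

\bibitem{fh} W. Floyd and A. Hatcher, \emph{The space of incompressible surfaces in a 2-bridge link complement}, Trans. Amer. Math. Soc. 305 (1988), 575--599.

\bibitem{hoste} J. Hoste, \emph{A note on Alexander polynomials of 2-bridge links}, arXiv:1907.03812.

\bibitem{kindred} T. Kindred, \emph{A simple proof of the Crowell--Murasugi theorem}, Algebr. Geom. Topol. 24 (2024), 2779--2785.

\bibitem{mcmullen} C. T. McMullen, \emph{The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 153--171.

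\bibitem{murasugi} K. Murasugi, \emph{On the genus of the alternating knot. I, II}, J. Math. Soc. Japan 10 (1958), 94--105, 235--248.

\bibitem{os} P. Ozsv\'ath and Z. Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. 21 (2008), 671--709.

\bibitem{prim} R. C. Prim, \emph{Shortest connection networks and some generalizations}, Bell System Tech. J. 36 (1957), 1389--1401.

\bibitem{schubert} H. Schubert, \emph{Knoten mit zwei Br\"ucken}, Math. Z. 65 (1956), 133--170.

\bibitem{thurston} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem{torres} G. Torres, \emph{On the Alexander polynomial}, Ann. of Math. (2) 57 (1953), 57--89.

\bibitem{tutte} W. T. Tutte, \emph{The dissection of equilateral triangles into equilateral triangles}, Proc. Cambridge Philos. Soc. 44 (1948), 463--482.

\end{thebibliography}

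\end{document}
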